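# Tempered overfitting of the minimum $\ell_q$ quasi-norm interpolant estimator and its universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In noisy linear regression with $N$ observations and $p\gg N$ features, the interpolant of smallest $\ell_q$ norm can be consistent when $q\ge 1$. For $0<q<1$ the problem is not convex. The known upper bound on the excess risk is of the order of the noise variance $\sigma_\xi^2$, while the known lower bounds tend to zero. We close this gap and find the constant: for a sparse signal, the excess risk converges to $(1-q)\sigma_\xi^2$. For diagonal linear networks of depth $D\ge3$ with minimal weight norm, the limit is $(1-2/D)\sigma_\xi^2$. We also find the optimal value of the program and the profile of the coefficients that fit the noise. The proof combines a Euclidean ball inside the convex hull of the columns with a new inequality satisfied by the sorted coefficients of interpolants.

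The limit is the same for all designs with i.i.d. sub-Gaussian entries. For low-rank matrices we show that overfitting is tempered as well, at every depth $D\geq 3$.

## 1 Introduction

An estimator that fits noisy data exactly overfits *benignly* if its excess risk tends to zero. Its overfitting is *tempered* if the excess risk stays of the order of the noise variance [23]. Linear regression is the main model in which these behaviours can be told apart rigorously.

Benign overfitting has been established for the minimum $\ell_2$ norm interpolant [2, 21], for $\ell_q$ norms with $q>1$ [1, 4, 12, 19], and for basis pursuit [18, 20, 30]. All of these programs are convex. Weight decay in a linear network with more than two layers leads instead to $\ell_q$ with $q<1$ [9]. This paper treats that range.

### 1.1 The linear regression model

We observe $y=\mathbb X\beta^*+\xi\in\mathbb R^N$, where $\mathbb X=Z\Sigma^{1/2}$. The $N\times p$ matrix $Z$ has i.i.d. centered entries of variance one, and its columns are $Z_1,\dots,Z_p$.

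The covariance is $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$. For some $\tau>0$ and some set $J\subset[p]$, which will carry the signal,
$$\sigma_j\ge\tau\ \text{ for } j\in J,\qquad \sigma_j=\tau\ \text{ for } j\notin J .$$
This covers both isotropic and spiked designs.

The noise $\xi\neq0$ is a fixed vector, and $\sigma_\xi^2:=\|\xi\|_2^2/N$. Random noise independent of $Z$ is handled by conditioning.

### 1.2 The minimum $\ell_q$ quasi-norm interpolant estimator

Fix $0<q<1$. We study any
$$\hat\beta\in\operatorname{argmin}\Big\{\|\beta\|_q^q=\sum_j|\beta_j|^q:\ \mathbb X\beta=y\Big\}.$$
Its excess risk is $\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2^2$.

A diagonal linear network of depth $D$ represents $\beta$ as a coordinatewise product $w_1\odot\dots\odot w_D$. By the arithmetic–geometric mean inequality, the least value of $\sum_l\|w_l\|_2^2$ over these representations is $D\|\beta\|_{2/D}^{2/D}$. The interpolating network of minimal weight norm is therefore $\hat\beta$ with $q=2/D$.

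### 1.3 Organization of the paper

Section 2 states two properties of the design, and Section 3 explains the approach. Section 4 contains the general result, and Section 5 the lower bound on which it rests. Section 6 treats low-rank matrices. The proofs are in the appendices.

### 1.4 Notation

We write $v_J$ for the vector $v$ with its coordinates outside $J$ set to zero. Put
$$L=\log\frac pN,\qquad m=\frac N{2L},\qquad \kappa=\frac{2(1-q)}{2-q},\qquad V=\frac{\kappa^{q-1}}{1-\kappa}.$$
We often use the identities $1-\kappa=q/(2-q)$ and $2-\kappa=2/(2-q)$.

For $v\in\mathbb R^p$, let $v^\downarrow_1\ge v^\downarrow_2\ge\cdots$ be the moduli of its coordinates, completed by zeros. The *profile* of $v$ is the function
$$\alpha_v(t)=\sqrt m\,v^\downarrow_{\lceil mt\rceil},\qquad t>0 .$$
The *cost* of a function $\alpha\ge0$ is $Q(\alpha)=\int_0^\infty\alpha^q$, and $Q(v):=Q(\alpha_v)$. Thus
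$$Q(v)=m^{q/2-1}\|v\|_q^q,\qquad \int\alpha_v=\frac{\|v\|_1}{\sqrt m},\qquad\int\alpha_v^2=\|v\|_2^2 .$$
Hölder's inequality gives
$$\frac{\|v\|_1}{\sqrt m}\le Q(v)^{1/(2-q)}\,\|v\|_2^{\kappa}.\tag{1}$$

The limiting profile will be
$$\alpha^*(t)=\kappa\exp\Big(-\frac{\kappa t}{2-q}\Big).$$
It satisfies $Q(\alpha^*)=V$ and $\int(\alpha^*)^2=1-q$.

### 1.5 Two earlier results on interpolation by sparse vectors

The first result concerns the last convex case, $q=1$. Both results assume a Gaussian design with $\Sigma=I_p$, and neither is used in our proofs.

**Theorem 1** (Wang, Donhauser and Yang [30]). *Let the noise be i.i.d. $\mathcal N(0,\sigma^2)$. Suppose that $N\log^2N\lesssim p\le\exp(cN^{1/5})$ and that $\beta^*$ has at most $cN/L^5$ nonzero coordinates. With probability tending to one, the minimum $\ell_1$ norm interpolant has excess risk $(1+O(L^{-1/2}))\,\sigma^2/L$.*

**Theorem 2** (Saab and Yılmaz [28]). *Let $0<q<1$ and $p\ge N\log^2N$. Suppose that $\beta^*$ has at most $cN/L$ nonzero coordinates. With probability at least $1-3e^{-cN}$, one has $\|\hat\beta-\beta^*\|_2\le C\sigma_\xi$. The constants depend on $q$.*

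In the other direction, $\hat\beta$ has at most $N$ nonzero coordinates. The lower bound of Chatterji and Long [7] for such interpolants is of order $\sigma_\xi^2/L^2$. For $p$ proportional to $N$, $\ell_q$ minimization has been analysed by message passing and the replica method [31].

### 1.6 Questions

When $p/N\to\infty$, these results leave the following points undecided.

- Does the consistency of basis pursuit persist for some $q<1$? Equivalently, can a diagonal network with more than two layers overfit benignly?
- If not, what is the limit of the risk, and which coefficients produce it?
- Does the answer depend on the law of the features?

### 1.7 Our contribution

- We prove that the excess risk tends to $(1-q)\sigma_\xi^2$. In this model, benign overfitting therefore stops exactly at $q=1$.
- The result holds with exponentially high probability, for every near-minimizer, and for sparsity up to a small multiple of $N/L$. For Gaussian designs it covers the whole range $1\ll L\ll N$.
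- We identify the optimal value of the program and the profile of the error.
- We prove universality over i.i.d. sub-Gaussian designs.
- We show that minimum Schatten quasi-norm interpolation is tempered. There we determine the risk only up to constants.

The main new tool is Proposition 4, a constraint on the sorted coefficients of approximate interpolants.

### 1.8 Our main result in the Gaussian case

Our assumptions depend on a small parameter $\delta>0$.

**(A)** $\quad L\ge1/\delta,\qquad |J|\le\delta m,\qquad \|\Sigma^{1/2}\beta^*_{J^c}\|_q^q\le\delta\,\sigma_\xi^q\,m^{1-q/2}$.

**(G)** The entries of $Z$ are standard Gaussian, and $L\le\delta N$.

No condition is placed on the size of $\beta^*_J$.

**Theorem 3.** *For every $q\in(0,1)$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Under (A) and (G), with probability at least $1-e^{-\delta N}$, every minimizer $\hat\beta$ satisfies*
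$$\Big|\,\|\Sigma^{1/2}(\hat\beta-\beta^*)\|_2^2-(1-q)\sigma_\xi^2\,\Big|\le\varepsilon\sigma_\xi^2 .$$

### 1.9 Our main result in the sub-Gaussian case

Fix $K\ge1$ and $r>2$.

**(SG)** $\quad\|Z_{11}\|_{\psi_2}\le K,\qquad \frac1N\sum_i|\xi_i|^r\le K^r\sigma_\xi^r,\qquad L\le\delta N^{1-2/r}$.

For i.i.d. noise with a finite moment of order $r$, the second condition holds with probability tending to one once $K$ is large enough.

**Theorem 4.** *The conclusion of Theorem 3 holds under (A) and (SG), with $\delta$ depending only on $q,\varepsilon,K,r$.*

## 2 Two geometrical properties of the design matrix

Until Section 6, we assume (A) together with either (G) or (SG). By rescaling we take $\tau=\sigma_\xi=1$. Under (G), rotation invariance also lets us take $\xi=(1,\dots,1)$. The first two conditions of (SG) then hold with $r=4$ and an absolute constant $K$.

We say that an event holds *with high probability* if its probability is at least $1-e^{-\delta N}$ for all small enough $\delta$. How small may depend on $q,K,r$ and on the parameters fixed in the statement. Since $L\ge1/\delta$, $m\ge1/(2\delta)$ and $N\ge\delta^{-2}$, we may assume that these three quantities are large. Finitely many such events hold together with high probability.

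### 2.1 A ball inside the convex hull of the columns

We need the inner inclusion of the Dvoretzky–Milman theorem for the projection $Z(B_1^p)$, with a sharp radius. For non-Gaussian entries the Euclidean ball has to be trimmed near the coordinate axes.

Given $\eta\in(0,1/2)$, define a norm by
$$\|x\|_\star^2=\frac{\|x\|_2^2}N\ \text{ under (G)},\qquad \|x\|_\star^2=\frac{\|x\|_2^2}N+\eta\,\frac{\|x\|_r^2}{N^{2/r}}\ \text{ under (SG)}.$$
Let $\mathcal G$ be the set of $z\in\mathbb R^N$ with $\|z\|_2^2\le(1+\eta)N$. Under (SG), we also require $\|z\|_r^2\le C_1N^{2/r}$, where $C_1=C_1(K,r)$ is chosen in the proof.

**Proposition 1.** *Let $\rho=\sqrt{(1-\eta)/m}$. With high probability,*
$$\{x:\|x\|_\star\le\rho\}\subset\operatorname{conv}\{Z_j:\ Z_j\in\mathcal G\}.$$

Inclusions of this kind go back to Gluskin [15]; see also [16, 22]. Our proof uses the $\epsilon$-net theorem, as in [17, 25].

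### 2.2 Restricted isomorphy

**Proposition 2.** *There are constants $C_0(K)$ and $C_2(q,K)$ such that, with high probability, every $w\in\mathbb R^p$ satisfies*
$$\frac{\|Zw\|_2}{\sqrt N}\le C_0\Big(\|w\|_2+\frac{\|w\|_1}{\sqrt m}\Big),\qquad \|w\|_2\le C_2\Big(\frac{\|Zw\|_2}{\sqrt N}+Q(w)^{1/q}\Big).\tag{2}$$

This is a standard consequence of the restricted isometry property.

## 3 The approach: the error of $\hat\beta$ is a nearly optimal representation of the noise

We separate the coordinates that estimate the signal from those that absorb the noise, and we control the second group through a Euclidean ball. For $q=2$, this splitting appears in [3], and its treatment by the Dvoretzky–Milman theorem in [21].

### 3.1 Reduction to pure noise

Call $\beta$ a *near-minimizer* if $\mathbb X\beta=y$ and $\|\beta\|_q^q\le\|\hat\beta\|_q^q+\delta m^{1-q/2}$.

**Lemma 1.** *Let $\beta$ be a near-minimizer and put $v=\Sigma^{1/2}(\beta-\beta^*)$. Then $Zv=\xi$, and for every solution $v_0$ of $Zv_0=\xi$,*
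$$Q(v)\le Q(v_0)+3\delta+2\delta^{1-q/2}\|v\|_2^q .$$

It is therefore enough to describe the solutions of $Zv=\xi$ of nearly minimal cost.

### 3.2 A greedy representation of the noise

**Lemma 2.** *Let $\|\cdot\|_\star$ be any norm on $\mathbb R^N$, let $\mathcal Y\subset\mathbb R^N$, and let $\rho,\Gamma>0$. Suppose that for every $x$ there is $Y\in\mathcal Y$ such that*
$$\|x-aY\|_\star^2\le\|x\|_\star^2-2a\rho\|x\|_\star+a^2\Gamma\qquad\text{for all }a\ge0.\tag{3}$$
*Then, for every $0<\theta<2/\Gamma$, one can write $\xi=\sum_{j\ge1}a_jY_j$ with $Y_j\in\mathcal Y$, $a_j\ge0$ and*
$$\sum_ja_j^q\le\frac{2\theta^{q-1}}{q(2-\Gamma\theta)}\,\rho^{q-2}\|\xi\|_\star^q .$$

The construction is matching pursuit [24] with step size $\theta$. Greedy encoders with geometrically decreasing coefficients are familiar from sparse regression codes [27, 29].

**Proposition 3.** *For every $\varepsilon>0$, with high probability there is $v_0$ with $Zv_0=\xi$ and $Q(v_0)\le V+\varepsilon$.*

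### 3.3 The role of the step size

The following heuristic explains the constant $1-q$. With $\Gamma\approx1$ and $\rho\approx m^{-1/2}$, the greedy coefficients have the profile $\theta e^{-\theta(2-\theta)t/2}$. Their cost and squared Euclidean norm are
$$\frac{2\theta^{q-1}}{q(2-\theta)}\qquad\text{and}\qquad\frac{\theta}{2-\theta}.$$
When $q=1$, the cost is smallest as $\theta\to0$, so the noise is spread thinly and does no harm. When $q<1$, the cost is smallest at $\theta=\kappa$, where the squared norm equals $1-q$.

The difficulty is to prove that no other method of selecting columns does better, and that every method doing as well has the same profile. This is the subject of Section 5.

## 4 Main estimation results

**Theorem 5.** *For every $\varepsilon>0$, the following statements hold with high probability.*

1. *The minimum of $Q(v)$ over the solutions of $Zv=\xi$ lies in $[V-\varepsilon,V+\varepsilon]$.*
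2. *For every near-minimizer $\beta$, the error $v=\Sigma^{1/2}(\beta-\beta^*)$ satisfies*
$$\|\alpha_v-\alpha^*\|_{L_2(0,\infty)}\le\varepsilon .$$

Theorems 3 and 4 follow, because $\|v\|_2=\|\alpha_v\|_{L_2}$ and $\|\alpha^*\|^2_{L_2}=1-q$.

### 4.1 Where the error lies

Since $|J|\le\delta m$ and $\alpha^*\le1$, Theorem 5 gives $\|v_J\|_2\le\varepsilon+\sqrt\delta$. The signal is thus estimated consistently. The limiting excess risk comes from a number of irrelevant features of order $N/L$, with coefficients in $v$ of order $\sqrt{L/N}$.

The limit does not depend on $\tau$. For example, take $p=N^2$, a bounded number of unit variances carrying the signal, and $\tau=N^{-2}$. The minimum $\ell_2$ norm interpolant then has excess risk $O(1/N)$ [7], while that of $\hat\beta$ still tends to $(1-q)\sigma_\xi^2$.

### 4.2 The price of depth

**Corollary 1.** *Fix $D\ge3$. Suppose that (A) and either (G) or (SG) hold with $q=2/D$ and $\delta\to0$. Then the excess risk of the interpolating diagonal network of minimal weight norm, divided by $\sigma_\xi^2$, converges in probability to $1-2/D$.*

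A third layer thus raises the limiting excess risk from $0$ to $\sigma_\xi^2/3$.

### 4.3 Computation

Minimizing $\|\cdot\|_q^q$ under linear constraints is NP-hard in general [14]. For $\beta^*=0$ and $\Sigma=I_p$, the iteration of Lemma 2 nevertheless converges geometrically to an interpolant whose cost is asymptotically minimal.

## 5 Lower bound on the cost of interpolation and the optimal profile

Convex duality is not available here. The usual estimate from Gordon's inequality, $\sqrt{1+\|v\|_2^2}\le(1+o(1))\|v\|_1/\sqrt m$, is not sharp either. For the profile $\alpha^*$ it reads $\sqrt{2-q}\le2-q$, which is strict.

We use a constraint at every scale of the coefficients. For a nonincreasing function $\alpha\ge0$ and $s\ge0$, put
$$S(t)=s+\int_t^\infty\alpha^{2-q},\qquad F_s(\alpha)=\frac1{S(0)}+\int_0^\infty\frac{\alpha(t)^2}{S(t)}\,dt,$$
with the convention $0/0=0$. The quantity $F_s(\alpha)$ is nonincreasing in $s$.

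**Proposition 4.** *Fix $R\ge1$ and $h,s\in(0,1)$, and let*
$$\mathcal N=\Big\{v\in\tfrac h{\sqrt m}\mathbb Z^p:\ \|v\|_2\le R,\ \|v\|_1\le R\sqrt m\Big\}.$$
*With high probability, every $v\in\mathcal N$ satisfies*
$$F_{2s}(\alpha_v)\le(1+s)\,Q(v)+s+\frac{2\|\xi-Zv\|_2^2}{sN}.$$

The proof applies a union bound to each initial segment of the sorted support, as in Derrida's generalized random energy model [11]. The functional $F_s$ resembles that of Crisanti and Sommers [8]. No result on spin glasses is needed.

The next lemma solves the resulting variational problem.

**Lemma 3.**

1. *Every nonzero, nonincreasing $\alpha\ge0$ in $L_q\cap L_2$ satisfies*
$$(1-\kappa)Q(\alpha)+F_0(\alpha)\ge(2-\kappa)V.$$
*Equality holds only if $\alpha=\alpha^*$ almost everywhere, and $F_0(\alpha^*)=V$.*
2. *For all $R,\varepsilon>0$ there is $\gamma>0$ with the following property. If $\alpha\ge0$ is nonincreasing, $\|\alpha\|_{L_2}\le R$, $Q(\alpha)\le V+\gamma$ and $F_\gamma(\alpha)\le V+\gamma$, then $\|\alpha-\alpha^*\|_{L_2}\le\varepsilon$ and $Q(\alpha)\ge V-\varepsilon$.*

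**Theorem 6.** *For every $\varepsilon>0$ there is $\delta_0>0$ such that, with high probability, every solution of $Zv=\xi$ with $Q(v)\le V+\delta_0$ satisfies*
$$\|\alpha_v-\alpha^*\|_{L_2}\le\varepsilon\qquad\text{and}\qquad Q(v)\ge V-\varepsilon .$$

## 6 The low-rank case and deep matrix factorization

Let $y=\mathcal A(\Theta^*)+\xi$, where $\mathcal A(\Theta)=(\langle G_i,\Theta\rangle)_{i\le N}$ and the $G_i$ are independent standard Gaussian $d_1\times d_2$ matrices. Put $d=\max(d_1,d_2)$.

Let $\hat\Theta$ minimize the Schatten quasi-norm $\|\Theta\|_{S_q}$ subject to $\mathcal A(\Theta)=y$. For $q=2/D$, this is the interpolating fully connected linear network of depth $D$ and minimal weight norm, provided the hidden layers have width at least $\min(d_1,d_2)$ [9].

**Theorem 7.** *For every $q\in(0,1)$ there are constants $\delta,c,C>0$ with the following property. Suppose that $d/\delta\le N\le d_1d_2/16$ and $\operatorname{rank}\Theta^*\le\delta N/d$. Then, with probability at least $1-2e^{-d/2}$, every minimizer satisfies*
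$$c\,\sigma_\xi^2\le\|\hat\Theta-\Theta^*\|_F^2\le C\sigma_\xi^2 .$$

## 7 Conclusion

- A strictly concave power penalty prevents the interpolant from spreading the noise thinly. The price in the sparse linear model is exactly $(1-q)\sigma_\xi^2$.
- This price does not depend on the law of the features, the number of irrelevant features or their variance, within the range of our assumptions.
- Our statements concern fixed $q$ and global near-minimizers. They do not describe the limit of gradient descent.
- Lemma 3 uses compactness, so we obtain no rate of convergence. The limiting constant in Theorem 7, if it exists, also remains to be found.

## Appendix A. Proofs of Propositions 1 and 2

### A.1 Proof of Proposition 1

We use the $\epsilon$-net theorem [5] in the following form. Consider a class of sets of VC dimension at most $n_0$, each of probability at least $\pi$, and $p\ge\max(n_0,8/\pi)$ independent sample points. The probability that some set of the class contains no sample point is at most $2(2ep/n_0)^{n_0}2^{-\pi p/2}$.

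Consider the sets
$$E_{x,u}=\{z\in\mathcal G:\langle z-x,u\rangle\ge0\},\qquad \|x\|_\star\le\rho,\quad u\neq0 .$$
They are traces of half-spaces on a fixed set, so we may take $n_0=N+1$. We show below that
$$\mathbb P(Z_1\in E_{x,u})\ge\pi:=e^{-(1-\eta/2)L}.\tag{4}$$
Then $\pi p=Ne^{\eta L/2}$, whereas $(2ep/n_0)^{n_0}\le e^{2N(L+2)}$. For large $L$, every $E_{x,u}$ therefore contains a column, with probability at least $1-e^{-N}$. The inclusion follows by the separation theorem.

It remains to prove (4). In both cases, $\|x\|_2^2\le N\rho^2=2(1-\eta)L$.

*Case (G).* The half-space has probability at least $cL^{-1/2}e^{-(1-\eta)L}$. Moreover, $\mathbb P(Z_1\notin\mathcal G)\le e^{-\eta^2N/8}\le e^{-2L}$. This gives (4) for large $L$.

*Case (SG).* Here
$$b:=\|x\|_\infty\le\|x\|_r\le\rho N^{1/r}\eta^{-1/2}\le\sqrt{2\delta/\eta},$$
which is as small as we wish. Let $\psi(t)=\log\mathbb Ee^{tZ_{11}}$. Near zero, with constants depending only on $K$,
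$$\psi(t)=t^2/2+O(|t|^3),\qquad\psi'(t)=t+O(t^2),\qquad\psi''(t)=1+O(|t|).$$
Choose $t_i$ with $\psi'(t_i)=x_i$. Let $\tilde{\mathbb P}$ be the law of $Z_1$ tilted by the density $\exp(\langle t,z\rangle-\sum_i\psi(t_i))$.

Under $\tilde{\mathbb P}$ the coordinates are independent, with means $x_i$ and variances $1+O(b)$. Their moments of orders $4$ and $r$ are bounded in terms of $K$ and $r$.

The variable $\zeta=\langle Z_1-x,u\rangle$ is then centered, and $\tilde{\mathbb E}\zeta^4\le C(\tilde{\mathbb E}\zeta^2)^2$. By Hölder's inequality, $\tilde{\mathbb E}\zeta_+=\frac12\tilde{\mathbb E}|\zeta|\ge c(\tilde{\mathbb E}\zeta^2)^{1/2}$. By Cauchy–Schwarz, $\tilde{\mathbb P}(\zeta\ge0)\ge c_0$ for some $c_0=c_0(K)>0$.

Each of the following events has $\tilde{\mathbb P}$-probability at most $c_0/6$:

- $\|Z_1\|_r^2>C_1N^{2/r}$, by Markov's inequality, for a suitable $C_1(K,r)$;
- $\|Z_1\|_2^2>(1+\eta)N$, by Chebyshev's inequality;
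- $\langle t,Z_1-x\rangle>\eta L/8$, by Chebyshev's inequality, since the variance is $O(L)$.

Furthermore,
$$\sum_i\big(t_ix_i-\psi(t_i)\big)\le(1+O(b))\frac{\|x\|_2^2}2\le\Big(1-\frac{3\eta}4\Big)L .$$
So the tilting density is at most $e^{(1-5\eta/8)L}$ on a subset of $E_{x,u}$ of $\tilde{\mathbb P}$-probability at least $c_0/2$. It follows that $\mathbb P(Z_1\in E_{x,u})\ge\frac{c_0}2e^{-(1-5\eta/8)L}$, which gives (4) for large $L$. ∎

### A.2 Proof of Proposition 2

We recall the restricted isometry property [13, Theorem 9.2]. If $N\ge C(K)\,k\log(ep/k)$, then with probability at least $1-2e^{-c(K)N}$, every vector with at most $k$ nonzero coordinates satisfies
$$\tfrac12\|w\|_2\le\frac{\|Zw\|_2}{\sqrt N}\le\tfrac32\|w\|_2 .$$
This applies to $k=\lfloor c'm\rfloor$ for a small $c'(K)$, because $\log(ep/k)\le2L$ for large $L$.

Split a general $w$ into consecutive blocks $w^0,w^1,\dots$ of $k$ coordinates, in order of decreasing modulus. Then $\sum_{l\ge1}\|w^l\|_2\le\|w\|_1/\sqrt k$. The triangle inequality gives the first inequality in (2), and also
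$$\|w\|_2\le\frac{2\|Zw\|_2}{\sqrt N}+\frac{4\|w\|_1}{\sqrt k}.$$
Insert (1) in the last term. Since $\kappa<1$ and $(2-q)(1-\kappa)=q$, solving for $\|w\|_2$ gives the second inequality in (2). ∎

## Appendix B. Proofs of the results of Section 3

### B.1 Proof of Lemma 1

The identity $Zv=\xi$ is immediate. We use the subadditivity of $|\cdot|^q$ throughout.

The vector $\beta^*+\Sigma^{-1/2}v_0$ interpolates the data, and all $\sigma_j\ge1$. Hence
$$\|\beta\|_q^q\le\|\beta^*\|_q^q+\|v_0\|_q^q+\delta m^{1-q/2}.$$
On the other hand, $|\beta_j-\beta_j^*|\le|v_j|$ for all $j$, with equality outside $J$. Hence
$$\|\beta\|_q^q\ge\|\beta^*_J\|_q^q-\|v_J\|_q^q+\|v_{J^c}\|_q^q-\|\beta^*_{J^c}\|_q^q .$$
Combining the two bounds,
$$\|v\|_q^q\le\|v_0\|_q^q+\delta m^{1-q/2}+2\|\beta^*_{J^c}\|_q^q+2\|v_J\|_q^q .$$
We conclude by (A) and $\|v_J\|_q^q\le|J|^{1-q/2}\|v\|_2^q$. ∎

### B.2 Proof of Lemma 2

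Put $x_1=\xi$. Given $x_j$, choose $Y_j$ as in (3) and set
$$a_j=\theta\rho\|x_j\|_\star,\qquad x_{j+1}=x_j-a_jY_j .$$
Then $\|x_{j+1}\|_\star^2\le(1-u)\|x_j\|_\star^2$, where $u=\rho^2\theta(2-\Gamma\theta)>0$. The case $j=1$ shows that $u\le1$. Thus $x_j\to0$, and
$$\sum_ja_j^q\le\frac{(\theta\rho\|\xi\|_\star)^q}{1-(1-u)^{q/2}}\le\frac{2(\theta\rho\|\xi\|_\star)^q}{qu}.\qquad∎$$

### B.3 Proof of Proposition 3

Work on the event of Proposition 1, and let $\mathcal Y$ be the set of columns lying in $\mathcal G$. For $x\ne0$, let $x^\sharp$ be the gradient of $\frac12\|\cdot\|_\star^2$ at $x$. By homogeneity, $\langle x^\sharp,x\rangle=\|x\|_\star^2$.

The point $\rho x/\|x\|_\star$ belongs to $\operatorname{conv}\mathcal Y$. So some $Y\in\mathcal Y$ satisfies $\langle x^\sharp,Y\rangle\ge\rho\|x\|_\star$.

For $r\ge2$ we have the standard smoothness inequality
$$\|x+z\|_r^2\le\|x\|_r^2+\langle\nabla\|\cdot\|_r^2(x),z\rangle+(r-1)\|z\|_r^2 .$$
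It shows that (3) holds with $\Gamma=1+\eta+\eta(r-1)C_1$. Under (G), one may take $\Gamma=1+\eta$. Also, $\|\xi\|_\star^2\le1+\eta K^2$.

For small $\eta$, apply Lemma 2 with $\theta=\kappa$, and add up the coefficients attached to each column. By subadditivity, this gives a solution $v_0$ with
$$Q(v_0)\le\frac{2\kappa^{q-1}}{q(2-\Gamma\kappa)}\,(1-\eta)^{q/2-1}(1+\eta K^2)^{q/2}.$$
As $\eta\to0$, the right side tends to $2\kappa^{q-1}/(q(2-\kappa))=V$. ∎

## Appendix C. Proof of Proposition 4

### C.1 Choice of the constants

Put $\eta=s/10$ and $A=R/h$. Choose $b$ such that $\mathbb E\min(Z_{11}^2,b)\ge1-\eta/3$.

We have $\log p\le\delta N+\log N$. By Hoeffding's inequality and a union bound, with high probability every column satisfies $\sum_i\min(Z_{ij}^2,b)\ge(1-2\eta/3)N$. On this event,
$$\sum_{i\in I}Z_{ij}^2\ge(1-\eta)N\qquad\text{for all } j \text{ and all } I\subset[N] \text{ with } |I^c|\le\frac{\eta N}{3b}.\tag{5}$$
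By (2), with high probability we also have
$$\|\xi-Zv\|_2\le R_1\sqrt N\qquad\text{for all }v\in\mathcal N,\quad\text{where } R_1=1+2C_0R.\tag{6}$$

Now choose, in this order:

- $M$ such that $2R_1^2/M^2\le\eta/(3b)$ and $K^rM^{2-r}\le\eta$;
- $t_0>0$ such that $\log\mathbb Ee^{tZ_{11}}\le(1+\eta)t^2/2$ for $|t|\le t_0$;
- $\Lambda\ge1$ such that $R^2\Lambda^{-q}\le\eta s$ and $MR\Lambda^{-q}\le t_0s$.

We may assume that $m\ge\Lambda^2$ and $L\ge A$.

### C.2 A union bound over initial segments

Let $v\in\mathcal N$. List its support by decreasing modulus, breaking ties by index. Let $a_1\ge\dots\ge a_n>0$ be the moduli. Let $Y_1,\dots,Y_n$ be the corresponding columns, multiplied by the signs of the coefficients.

Let $v^{(k)}\in\mathcal N$ be the restriction of $v$ to the first $k$ listed coordinates. Define the residuals
$$x_j=\xi-Zv^{(j-1)},\qquad 1\le j\le n+1,$$
so that $x_{j+1}=x_j-a_jY_j$. Let $g_j$ be the vector $x_j$ with each coordinate clipped to $[-M,M]$. Set
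$$\mu_j=\min(\sqrt m\,a_j,\Lambda)^q,\qquad S_j=s+\sum_{i\ge j}\frac{a_i^2}{\mu_i},\qquad\lambda_j=\frac{a_j}{(1+\eta)^2\mu_jS_{j+1}},$$
and
$$W_j=\lambda_j\langle Y_j,g_j\rangle-\frac{1+\eta}2\,\lambda_j^2\|g_j\|_2^2 .$$

We have $a_j/\mu_j\le\max(\Lambda^{1-q}m^{-1/2},R\Lambda^{-q})=R\Lambda^{-q}$. By the choice of $\Lambda$,
$$M\lambda_j\le t_0\qquad\text{and}\qquad S_j\le(1+\eta)S_{j+1}.\tag{7}$$

For fixed $v$, the numbers $\lambda_j$ are deterministic, and $g_j$ depends only on $Y_1,\dots,Y_{j-1}$. The columns are independent and $\lambda_j\|g_j\|_\infty\le t_0$. Successive conditioning therefore gives
$$\mathbb E\exp\Big(\sum_{j\le k}W_j\Big)\le1\qquad\text{for every }k\le n.$$

The sum $\sum_{j\le k}W_j$ depends on $v$ only through $v^{(k)}$ and the sequence $(a_j)_{j\le n}$. We count these pairs. The numbers $\sqrt m\,a_j/h$ are positive integers with sum at most $Am$, and there are at most $2^{Am}$ such finite sequences. In particular, $k\le Am$. Choosing the support, the signs and the moduli, there are at most $\binom pk2^k2^{Am}$ possibilities for $v^{(k)}$. The number of pairs is thus at most $8^{Am}p^k/k!$.

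Put $\eta'=\eta\Lambda^{-q}$, and consider the event
$$\sum_{j\le k}W_j\le kL+\eta'N\qquad\text{for all }v\in\mathcal N\text{ and all }k\le n.\tag{8}$$
Since $pe^{-L}=N$, Markov's inequality shows that (8) fails with probability at most
$$8^{Am}e^{-\eta'N}\sum_{k\le Am}\frac{N^k}{k!}\le\Big(\frac{8eN}{Am}\Big)^{Am}e^{-\eta'N}=\exp\Big(N\Big[\frac A{2L}\log\frac{16eL}A-\eta'\Big]\Big).$$
For large $L$ this is at most $e^{-\eta'N/2}$.

The weights $\mu_j$ are nonincreasing, with $\mu_1\le\Lambda^q$ and $\sum_j\mu_j\le mQ(v)$. Summation by parts in (8) gives
$$\sum_{j\le n}\mu_jW_j\le L\sum_{j\le n}\mu_j+\mu_1\eta'N\le\frac N2\,Q(v)+\eta N.\tag{9}$$

### C.3 A potential along the residuals

The rest of the proof is deterministic, on the events (5), (6) and (8).

Let $\phi(t)=t^2$ for $|t|\le M$, and $\phi(t)=2M|t|-M^2$ otherwise. Put $H(x)=\sum_i\phi(x_i)$. This function is convex, and
$$\nabla H(x_j)=2g_j,\qquad\|g_j\|_2^2\le H(x_j)\le\|x_j\|_2^2 .$$
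The moment condition on the noise gives $H(\xi)\ge N-K^rM^{2-r}N\ge(1-\eta)N$.

Let $I$ be the set of coordinates at which both $x_j$ and $x_{j+1}$ lie in $[-M,M]$. By (6), $|I^c|\le2R_1^2N/M^2\le\eta N/(3b)$. On $I$ we expand the square exactly, and outside $I$ we use convexity. With (5), this gives
$$H(x_j)-H(x_{j+1})\le2a_j\langle Y_j,g_j\rangle-(1-\eta)Na_j^2 .$$

Now use $S_j-S_{j+1}=a_j^2/\mu_j$ and (7):
$$
\begin{aligned}
\frac{H(x_j)}{S_j}-\frac{H(x_{j+1})}{S_{j+1}}
&=\frac{H(x_j)-H(x_{j+1})}{S_{j+1}}-\frac{a_j^2H(x_j)}{\mu_jS_jS_{j+1}}\\
&\le\frac{2a_j\langle Y_j,g_j\rangle}{S_{j+1}}-\frac{a_j^2\|g_j\|_2^2}{(1+\eta)\mu_jS_{j+1}^2}-\frac{(1-\eta)Na_j^2}{S_{j+1}}\\
&=2(1+\eta)^2\mu_jW_j-\frac{(1-\eta)Na_j^2}{S_{j+1}} .
\end{aligned}
$$
Sum over $j\le n$, use (9) and $S_{n+1}=s$, and divide by $(1-\eta)N$. We obtain
$$\frac1{S_1}+\sum_{j\le n}\frac{a_j^2}{S_{j+1}}\le\frac{(1+\eta)^2}{1-\eta}\big(Q(v)+2\eta\big)+\frac{\|\xi-Zv\|_2^2}{(1-\eta)sN}.\tag{10}$$
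Since $\eta=s/10$, the right side is at most the bound claimed in the proposition.

Finally, $1/\mu_i\le(\sqrt m\,a_i)^{-q}+\Lambda^{-q}$ and $R^2\Lambda^{-q}\le s$. Therefore
$$S_{j+1}\le2s+\int_{j/m}^\infty\alpha_v^{2-q}\qquad\text{for }0\le j\le n .$$
The integral of $\alpha_v^2$ over $((j-1)/m,\,j/m]$ equals $a_j^2$. So the left side of (10) is at least $F_{2s}(\alpha_v)$. ∎

## Appendix D. Proofs of Lemma 3, Theorem 6 and Theorem 5

### D.1 Proof of Lemma 3

*Part 1.* Take $s=0$ in the definition of $S$. At almost every point where $\alpha>0$, we have $S>0$, and we put $z=\alpha^{2-q}/(\kappa S)$. Since $(2-q)\kappa=2-2q$,
$$(1-\kappa)\alpha^q+\frac{\alpha^2}S=\alpha^{2-q}(\kappa S)^{-\kappa}\big[(1-\kappa)z^{-\kappa}+\kappa z^{1-\kappa}\big].$$
By the arithmetic–geometric mean inequality, the bracket is at least $1$, with equality only at $z=1$.

Integrate, using $S'=-\alpha^{2-q}$, and write $S(0)=\kappa^{1-q}w$. Since $(1-q)(2-\kappa)=\kappa$, we get
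$$(1-\kappa)Q(\alpha)+F_0(\alpha)\ge\frac{\kappa^{-\kappa}S(0)^{1-\kappa}}{1-\kappa}+\frac1{S(0)}=V\Big(w^{1-\kappa}+\frac{1-\kappa}w\Big)\ge(2-\kappa)V .$$
The last inequality is an equality only at $w=1$.

If equality holds throughout, then $S(0)=\kappa^{1-q}$, and $S'=-\kappa S$ on the interval where $\alpha>0$. Since $S$ tends to zero at the right end of this interval, the interval is unbounded. Hence $S(t)=\kappa^{1-q}e^{-\kappa t}$ and $\alpha=\alpha^*$.

For this profile, $(\alpha^*)^2/S=\kappa(\alpha^*)^q$. So $F_0(\alpha^*)=\kappa^{q-1}+\kappa V=V$.

*Part 2.* Suppose that the claim fails along a sequence $\alpha_n$ with $\gamma_n\to0$. By monotonicity,
$$\alpha_n(t)\le\min\big(Rt^{-1/2},\ ((V+1)/t)^{1/q}\big).$$
By Helly's selection theorem, we may assume that $\alpha_n\to\alpha$ almost everywhere, with $\alpha$ nonincreasing.

The $(2-q)$-th power of the displayed bound is integrable on $(0,\infty)$. By dominated convergence, $S_n(t)=\gamma_n+\int_t^\infty\alpha_n^{2-q}$ converges uniformly to $S(t)=\int_t^\infty\alpha^{2-q}$. Since $1/S_n(0)\le V+\gamma_n$, the limit $\alpha$ is nonzero.

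Fatou's lemma gives $\alpha\in L_2$, $Q(\alpha)\le V$ and $F_0(\alpha)\le V$. By Part 1, $\alpha=\alpha^*$. Applying Fatou's lemma again, we find that
$$Q(\alpha_n)\to V\qquad\text{and}\qquad\int\frac{\alpha_n^2}{S_n}\to\int\frac{(\alpha^*)^2}S .$$
By Scheffé's lemma, $\alpha_n^2/S_n\to(\alpha^*)^2/S$ in $L_1$. Multiplying by $S_n$ gives $\alpha_n^2\to(\alpha^*)^2$ in $L_1$. As $(\alpha_n-\alpha^*)^2\le|\alpha_n^2-(\alpha^*)^2|$, it follows that $\alpha_n\to\alpha^*$ in $L_2$. This contradicts the choice of the sequence. ∎

### D.2 Proof of Theorem 6

By (1) and (2), there is $R=R(q,K)\ge1$ such that every solution of $Zv=\xi$ with $Q(v)\le V+1$ satisfies $\|v\|_2\le R$ and $\|v\|_1\le R\sqrt m$. Let $\gamma$ be given by Lemma 3 for $R$ and $\varepsilon/2$. Put
$$s=\delta_0=\min\Big(\frac12,\ \frac\varepsilon2,\ \frac\gamma{V+5}\Big).$$

Let $v$ be a solution with $Q(v)\le V+\delta_0$. Round each coordinate toward zero to a multiple of $h/\sqrt m$. This gives $v'\in\mathcal N$ with $Q(v')\le Q(v)$.

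The remainder $w=v-v'$ satisfies $\alpha_w\le h$ and $Q(w)\le V+1$. Hence
$$\|w\|_2^2\le(V+1)h^{2-q},\qquad\frac{\|w\|_1}{\sqrt m}\le(V+1)h^{1-q}.$$
By (2), we can fix $h$, depending only on $q,K,\varepsilon$, so that $\|w\|_2\le\delta_0$ and $\|\xi-Zv'\|_2=\|Zw\|_2\le\delta_0\sqrt N$.

Proposition 4 now gives
$$F_\gamma(\alpha_{v'})\le F_{2s}(\alpha_{v'})\le(1+\delta_0)(V+\delta_0)+3\delta_0\le V+\gamma .$$
By Lemma 3, $\|\alpha_{v'}-\alpha^*\|_{L_2}\le\varepsilon/2$ and $Q(v)\ge Q(v')\ge V-\varepsilon$. Decreasing rearrangement is a contraction in $\ell_2$, so $\|\alpha_v-\alpha_{v'}\|_{L_2}\le\|w\|_2\le\varepsilon/2$. ∎

### D.3 Proof of Theorem 5

Part 1 follows from Proposition 3 and Theorem 6. Minimizers exist, because the feasible set is nonempty and closed and the cost is continuous and coercive.

For Part 2, take $\delta_0$ from Theorem 6. By Proposition 3, there is a solution $v_0$ with $Q(v_0)\le V+\delta_0/2$. By (2), $\|v\|_2^q\le C_2^q(1+Q(v))$. Lemma 1 then gives
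$$Q(v)\le V+\frac{\delta_0}2+3\delta+2C_2^q\,\delta^{1-q/2}\big(1+Q(v)\big).$$
For small $\delta$ this implies $Q(v)\le V+\delta_0$, and Theorem 6 applies. ∎

## Appendix E. Proof of Theorem 7

Take $\sigma_\xi=1$. In this appendix, put $m=N/d$ and $Q(\Theta)=m^{q/2-1}\|\Theta\|_{S_q}^q$. We use Rotfel'd's inequality, which says that $\|\cdot\|_{S_q}^q$ is subadditive [32].

For small $\delta$, the following three facts hold together with probability at least $1-2e^{-d/2}$.

- **(a)** For an absolute constant $c'$, every $\Theta$ of rank at most $c'm$ satisfies $\frac12\|\Theta\|_F\le\|\mathcal A(\Theta)\|_2/\sqrt N\le\frac32\|\Theta\|_F$. This fails with probability at most $Ce^{-cN}$ [6, Theorem 2.3].
- **(b)** For all $x\in\mathbb R^N$, $\|\mathcal A^*x\|_F\ge\frac12\sqrt{d_1d_2}\,\|x\|_2$. Consequently, $\|\mathcal A^*x\|_{op}\ge\frac12\sqrt d\,\|x\|_2$.
- **(c)** $\|\mathcal A^*\xi\|_{op}\le3\sqrt{Nd}$.

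Facts (b) and (c) follow from the Gaussian singular value bounds of [10]. For a standard Gaussian $n_1\times n_2$ matrix with $n_1\ge n_2$, each of the inequalities $s_{\min}\ge\sqrt{n_1}-\sqrt{n_2}-t$ and $s_{\max}\le\sqrt{n_1}+\sqrt{n_2}+t$ fails with probability at most $e^{-t^2/2}$. We take $t=\sqrt N$ for (b) and $t=\sqrt d$ for (c).

Applying the argument of Section A.2 to the singular values, (a) gives
$$\|\Theta\|_F\le C_2\Big(\frac{\|\mathcal A(\Theta)\|_2}{\sqrt N}+Q(\Theta)^{1/q}\Big)\qquad\text{for all }\Theta.\tag{11}$$

*A representation of the noise.* Let $\mathcal Y$ consist of the vectors $\mathcal A(uw^\top)$, where $u$ and $w$ are unit vectors. Given $x$, choose for $(u,w)$ the top singular pair of $\mathcal A^*x$. By (a) and (b), condition (3) holds with
$$\|x\|_\star=\frac{\|x\|_2}{\sqrt N},\qquad\rho=\frac1{2\sqrt m},\qquad\Gamma=\frac94 .$$
Lemma 2 with $\theta=4/9$ gives $\Theta_0$ such that $\mathcal A(\Theta_0)=\xi$ and $Q(\Theta_0)\le C(q)$.

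*Upper bound.* Put $\Delta=\hat\Theta-\Theta^*$, so that $\mathcal A(\Delta)=\xi$. As in [26], let $\Delta_1$ be the compression of $\Delta$ to the orthogonal complements of the column and row spaces of $\Theta^*$, and put $\Delta_0=\Delta-\Delta_1$. Then $\operatorname{rank}\Delta_0\le2\delta m$ and $\|\Delta_0\|_F\le\|\Delta\|_F$. By the minimality of $\hat\Theta$,
$$Q(\Theta^*)+Q(\Delta_1)=Q(\Theta^*+\Delta_1)\le Q(\hat\Theta)+Q(\Delta_0)\le Q(\Theta^*)+Q(\Theta_0)+Q(\Delta_0).$$
Therefore
$$Q(\Delta)\le Q(\Theta_0)+2Q(\Delta_0)\le C(q)+2(2\delta)^{1-q/2}\|\Delta\|_F^q .$$
For small $\delta$, this inequality and (11) bound both $Q(\Delta)$ and $\|\Delta\|_F$ by a constant depending only on $q$.

*Lower bound.* By (c),
$$N=\langle\mathcal A^*\xi,\Delta\rangle\le3\sqrt{Nd}\,\|\Delta\|_{S_1}.$$
Applying (1) to the singular values of $\Delta$,
$$\frac13\le\frac{\|\Delta\|_{S_1}}{\sqrt m}\le Q(\Delta)^{1/(2-q)}\|\Delta\|_F^\kappa .$$
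Since $Q(\Delta)$ is bounded and $\kappa>0$, we obtain $\|\Delta\|_F\ge c(q)$. ∎
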